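# Tapered machines acquire Occam's razor exponentially sooner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Layers of random Boolean functions favor simple outputs. For a machine with $k$ arguments and constant width, Fink found that a typical output $F$ of any Hamming weight has probability $2^{-K(F)+O(k)}$ at depths of order $2^k$, where $K$ is the Kolmogorov complexity. We determine the error in this law, up to a constant factor, for every depth and every choice of layer widths. At constant width, the law holds from depth of order $2^k/k$ and no sooner. A pyramid attains it at depth $k$, and no choice of widths does so at depth $o(k)$. For most Hamming weights, depth $\log_2k+O(1)$ is necessary and sufficient for the sharper law $\Pr(F)=\Theta(2^{-K(F)})$.

---

When the parameters of an input-output map are chosen at random, the outputs that appear most often tend to have short descriptions. This simplicity bias has been measured in RNA folding, gene regulation and neural networks [1–3].

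Fink recently derived it in a solvable model, in which each node computes a random Boolean function of the layer beneath it [4]. With $k$ arguments and $k$ nodes per layer, he showed that the bias grows with depth. At depths of order $2^k$, almost all functions of each Hamming weight satisfy

$$\Pr(F)\propto 2^{-K(F)+O(k)}.$$

This depth is prohibitive: twenty arguments call for about a million layers. How much of it does the razor need?

We answer this question for all layer widths at once. An explicit sum over the layers controls the error in the law, from above and from below. At constant width, the sum gives the error at every depth. Minimizing it shows that $k$ tapered layers do the work of Fink's $2^k$, and that this order cannot be improved. If we give up a small fraction of the Hamming weights, about $\log_2k$ layers suffice, and the error in the exponent drops from $O(k)$ to $O(1)$.

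## Input-output map

A machine has $k\ge2$ arguments, $n\ge0$ hidden layers and one output node, making $d=n+1$ layers of nodes. We number the layers from the top, so that layer $0$ is the output and layer $n+1$ holds the arguments. Layer $t$ has width $k_t\ge1$ and $N_t=2^{k_t}$ states. Thus $N_0=2$ and $N_{n+1}=\ell=2^k$.

Each node computes an independent, uniformly random Boolean function of the whole layer below. Equivalently, each state of layer $t$ is sent to an independent, uniform state of layer $t-1$. Fink's machine is the case $k_1=\dots=k_n=k$.

Let $X_t$ be the fraction of the states of layer $t$ that lead to the output true. Given $X_{t-1}$, these states lead to true independently, each with probability $X_{t-1}$. Hence

$$X_0=\tfrac12,\qquad N_tX_t\sim \mathrm{Bin}(N_t,X_{t-1}).$$

This is the Wright–Fisher chain of population genetics, with a varying population size [5]. An output $F$ whose truth table has Hamming weight $w$ has probability

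$$\Pr(F)=\mathbb E\big[X_n^w(1-X_n)^{\ell-w}\big].$$

We write $q_w=\binom{\ell}{w}\Pr(F)$ for the probability that $\ell X_{n+1}=w$.

Step $t$ multiplies the mean of $X(1-X)$ by $1-1/N_t$. Therefore $\mathbb E[X_n(1-X_n)]=H/4$, where

$$H=\prod_{t=1}^n(1-1/N_t).$$

Two given entries of the truth table differ with probability $H/2$, so a union bound gives

$$H/2\le \Pr(F\text{ is not constant})\le \ell H/2. \tag{1}$$

We will often use the inequality $1-1/N\ge4^{-1/N}$, valid for $N\ge2$.

For $0\le t\le n$, define the *clock* and the *load* of layer $t$ by

$$T_t=\sum_{i=t+1}^{n+1}\frac1{N_i},\qquad \lambda_t=\frac1{N_tT_t}.$$

Informally, $1/T_t$ counts the distinct signals that arrive at layer $t$, and $\lambda_t$ compares this with the number of states available to hold them. The *distortion* of the machine is

$$\Gamma=\sum_{t=0}^n\phi(\lambda_t),\qquad \phi(\lambda)=\min(\lambda,\lambda^2).$$

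The clock also limits how far the chain can move. Hoeffding's lemma [6] gives $\mathbb E[e^{\beta(X_t-X_{t-1})}\mid X_{t-1}]\le e^{\beta^2/(8N_t)}$. Iterating and optimizing over $\beta$,

$$\Pr(|X_{n+1}-X_t|\ge v)\le 2e^{-2v^2/T_t}. \tag{2}$$

Throughout, $c$ and $C$ are positive constants, independent of $k$, the depth and the widths. Their values may change from line to line.

## Simplicity bias

Let $K(F)$ be the prefix complexity of the truth table, given $k$. The usual variants of $K$ differ from it by $O(k)$. Our reference distribution picks a weight uniformly and then a function of that weight uniformly:

$$U(F)=\frac{1}{(\ell+1)\binom{\ell}{w}}=\int_0^1x^w(1-x)^{\ell-w}\,dx .$$

We need two standard facts [7], the enumerative code and Kraft's inequality:

$$K(F)\le-\log_2U(F)+C,\qquad \sum_F2^{-K(F)}\le1. \tag{3}$$

Call $F$ *typical* if $K(F)\ge\log_2\binom{\ell}{w}-k$. By eq. (3), all but a fraction $2^{-k}$ of the functions of each weight are typical, and these satisfy $U(F)=2^{-K(F)+O(k)}$.

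Fink's large-depth approximation is essentially $\Pr(F)\simeq\frac32HU(F)$ for nonconstant $F$. We measure the worst shortfall from it by the number $\Delta$ defined by

$$e^{-\Delta}=\min_{F\text{ nonconstant}}\ \frac{\Pr(F)}{\frac32H\,U(F)} .$$

Our main result is that, **for every machine**,

$$\max(0,\,c\Gamma-C)\le\Delta\le C\Gamma . \tag{4}$$

The lower bound is witnessed by the functions of weight one:

$$\Pr(F)\le CHe^{-c\Gamma}\,U(F)\qquad\text{when }w=1. \tag{5}$$

We establish both in the *Proof* section.

Eq. (1) gives $q_w\le\ell H/2$, and hence $\Pr(F)\le\ell^2HU(F)$, for nonconstant $F$. Combining this with eq. (4), every typical nonconstant function obeys

$$\Pr(F)=H\,2^{-K(F)+O(k+\Gamma)} . \tag{6}$$

Neither error term can be reduced in order. A function of weight one has $K(F)\le k+C$ and $U(F)\le2^{-2k}$, so eq. (5) gives

$$\Pr(F)\le H\,2^{-K(F)-k-c\Gamma+C}.$$

Nor can a different prefactor help. If $\Pr(F)=Z\,2^{-K(F)+O(k)}$ for all typical nonconstant $F$, then $q_w=Z\,2^{O(k)}$ for $0<w<\ell$, and eq. (1) forces $Z=H2^{O(k)}$. Thus **the law with error $O(k)$ holds if and only if $\Gamma=O(k)$.**

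Consider first Fink's machine. Here $T_t=(d-t)/\ell$, so $\lambda_0=\ell/(2d)$ and $\lambda_t=1/(d-t)$ for $t\ge1$. Hence $\Gamma=\ell/(2d)+O(1)$, and at every depth

$$\Pr(F)=(1-2^{-k})^n\;2^{-K(F)+O(k+2^k/d)} . \tag{7}$$

The error is $O(k)$ exactly when $d$ is at least of order $2^k/k$. The last error term is not confined to sparse functions. For $d\le\ell$ we have $H\ge1/4$, while eq. (2) gives

$$q_w\le2\exp\big(-2(w/\ell-\tfrac12)^2\,\ell/d\big).$$

The leading behavior appears much earlier. Among typical functions with $K(F)\ge\epsilon\ell$, eq. (7) gives

$$\frac{-\log_2(\Pr(F)/H)}{K(F)}=1+O_\epsilon\Big(\frac1d+\frac k\ell\Big).$$

So for large $k$, the slope of log probability against complexity is close to $-1$ after a number of layers that does not depend on $k$.

## Optimal depth

Now let the widths vary. Over all machines with at most $d$ layers of nodes,

$$\min\,(1+\Delta)=\begin{cases}\Theta\big(d\,2^{k/d}\big), & d\le k,\\[2pt] \Theta\big(1+k^2/d\big), & d\ge k.\end{cases} \tag{8}$$

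These orders are attained by machines with $H\ge1/4$, for which the prefactor in eq. (6) can be dropped. By eq. (4), it is enough to prove eq. (8) with $\Gamma$ in place of $\Delta$.

For the lower bound, note that $T_t(1+\lambda_t)=T_t+1/N_t$. The product over layers therefore telescopes:

$$\prod_{t=0}^n(1+\lambda_t)=\ell\,(T_0+\tfrac12)\ge2^{k-1}.$$

With $v=\ln(1+\lambda)$, we have $\phi(\lambda)\ge\lambda^2/(1+\lambda)=4\sinh^2(v/2)$, which is convex and increasing in $v\ge0$. Pad the list of loads with zeros until it has $d$ entries. Jensen's inequality gives

$$\Gamma\ge4d\,\sinh^2\frac{(k-1)\ln2}{2d}.$$

This is at least $c\,d\,2^{k/d}$ for $d\le k$, and at least $ck^2/d$ for $d\ge k$.

For the upper bound when $d\le k$, take $k_t=\lceil tk/d\rceil$ for $t\ge1$. Then $\lambda_t\le N_{t+1}/N_t\le2^{k/d+1}$, so $\Gamma\le2d\,2^{k/d}$. The hidden widths are distinct, so $\sum_{t=1}^n1/N_t\le1$ and $H\ge1/4$. The case $d=k$ also covers the range $k\le d<2k$.

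When $d\ge2k$, let $m=2^g$ be the largest power of two not exceeding $\min(d/k,k)$, so that $1\le g\le k-1$. Use $m$ hidden layers of each width $g+1,\dots,k$, with the widest at the bottom. This makes $m(k-g)+1\le d$ layers of nodes.

The layers of width $k$ contribute at most $\sum_i i^{-2}<2$ to $\Gamma$. Any other hidden layer, with $N$ states say, lies above $m$ layers with $2N$ states, so its load is at most $2/m$. Finally, $T_0\ge1/2$ gives $\lambda_0\le1$. Therefore

$$\Gamma\le3+4k/m=O(1+k^2/d).$$

Again $\sum_{t=1}^n1/N_t\le1$, so $H\ge1/4$. This completes the proof of eq. (8).

Three cases stand out.

- A single hidden layer of width $\lceil k/2\rceil$ gives $\Pr(F)=2^{-K(F)+O(2^{k/2})}$ for typical nonconstant $F$. At constant width, this accuracy takes of order $2^{k/2}$ layers.
- The pyramid, whose hidden layers have widths $k-1,k-2,\dots,1$ going up, gives the full law $\Pr(F)=2^{-K(F)+O(k)}$ with $k$ layers. No machine with $o(k)$ layers does so.
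- Depth of order $k^2$ is necessary and sufficient for $\Delta=O(1)$. At this depth, every nonconstant function can be given probability at least $c\,U(F)$.

## Logarithmic depth

The bound $\Omega(k)$ came from functions of weight one. Most weights are much easier to reach. Consider the *halving machine*

$$n=\lfloor\log_2k\rfloor,\qquad k_t=\lceil k\,2^{t-n-1}\rceil+t\quad(1\le t\le n),$$

in which each layer has roughly half the width of the one below. It has $k+O(\log^2k)$ nodes in total. For every $\epsilon\in(0,1/2)$ there is a constant $C_\epsilon$, independent of $k$, such that

$$C_\epsilon^{-1}\le\frac{\Pr(F)}{U(F)}\le C_\epsilon\qquad\text{whenever }\epsilon\le w/\ell\le1-\epsilon . \tag{9}$$

The excluded weights have $U$-measure at most $2\epsilon+2/\ell$. By eq. (3), the functions with $K(F)\le-\log_2U(F)-s$ have $U$-measure at most $2^{-s}$. Hence, for every $\delta>0$, the halving machine satisfies

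$$\Pr(F)=2^{-K(F)+O_\delta(1)} \tag{10}$$

on a set of $U$-measure at least $1-\delta$. (Bounded values of $k$ are absorbed into the constant, since every function has positive probability.) Thus, for most functions of most weights, the probability matches $2^{-K}$ to within a constant factor.

This depth is optimal up to an additive constant. Suppose that a machine with any widths satisfies $\Pr(F)\ge2^{-K(F)-s}$, with $s\ge0$, on a set of $U$-measure at least $1/2$. Then

$$n\ge\log_2k-\log_2\log_2(s+2)-C . \tag{11}$$

Even an error $s=O(k)$ therefore requires $(1-o(1))\log_2k$ layers. We prove eqs. (9) and (11) below.

## Discussion

Simplicity bias was reported by Dingle et al. for a range of input-output maps [1], by Johnston et al. for genotype-phenotype maps [2], and by Mingard et al. for deep networks [3]. Mozeika et al. analyzed the functions computed by layered machines at large width [8]. Mingard et al. also proved that a random perceptron without a threshold term has a uniformly distributed Hamming weight [9], although it expresses only a tiny fraction of all functions. The closest result to ours is Fink's [4], which supplies the model, the reduction to Hamming weights and the law at depths of order $2^k$. Table I shows the depths that are actually required.

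| Accuracy | Constant width | Best widths |
|---|---|---|
| Error $o(2^k)$, all weights | any $n\to\infty$ | $1$ |
| Error $O(k)$, all weights | $\Theta(2^k/k)$ | $\Theta(k)$ |
| $\Delta=O(1)$ | $\Theta(2^k)$ | $\Theta(k^2)$ |
| Error $O(1)$, most weights | $\Theta(2^k)$ | $\log_2k+O(1)$ |

TABLE I: **Least depth needed for simplicity bias.** The error is that in the exponent of $2^{-K}$, for typical nonconstant functions. The last row is meant in the sense of eq. (10). Every entry is both necessary and sufficient.

Several of our tools come from population genetics. The decay factor $H$ and the uniform limiting shape are classical [5], as are the tracing of merging lineages [10] and the clock $\sum1/N$ [11]. Dalal and Schmutz studied the collapse of composed random maps [12]. Bhaskar et al. computed how large samples distort the coalescent approximation [13]. To our knowledge, the bounds on individual outputs in eq. (4) and the optimal depths are new.

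Why does tapering help? To produce the bias, a machine must merge its $2^k$ inputs into a bounded number of groups without forcing the groups to have similar sizes. A heavily loaded layer equalizes the sizes, at a cost of order $\lambda$. A lightly loaded layer costs only $\lambda^2$, but merges little. At constant width the load decays as signals merge, so most layers are nearly idle. Tapering keeps the load steady.

Like Fink's law, ours concerns typical functions of each weight, and this restriction cannot be lifted by changing the widths. The function that returns its first argument has $K=O(1)$, yet its probability is at most $1/\binom{\ell}{\ell/2}$ in every such machine.

## Proof

***Upper bound in eq. (4).*** We write $\Pr(F)/U(F)$ as an average over the paths of an auxiliary chain, and then apply Jensen's inequality.

Fix integers $a,b\ge1$ and a hidden layer with $N=N_t$ states. Label each of $N$ bins true with probability $x$ and false otherwise, independently. Throw $a$ red and $b$ blue balls into the bins, independently and uniformly. Call the throw a success if all red balls land in true bins and all blue balls land in false bins.

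Let $\kappa(a',b')$ be the probability that the red balls occupy $a'$ bins, the blue balls occupy $b'$ bins, and no bin receives both colors. Computing the probability of success in two ways gives

$$\mathbb E\big[X_t^a(1-X_t)^b\mid X_{t-1}=x\big]=\sum_{a',b'\ge1}\kappa(a',b')\,x^{a'}(1-x)^{b'} . \tag{12}$$

Set

$$u(a,b)=\int_0^1x^a(1-x)^b\,dx,\qquad R_t(a,b)=\frac{\mathbb E[X_t^a(1-X_t)^b]}{u(a,b)},$$

so that $\Pr(F)/U(F)=R_n(w,\ell-w)$. By eq. (12),

$$R_t(a,b)=r_t(a,b)\sum_{a',b'}\pi(a',b')\,R_{t-1}(a',b'),$$

where $r_t(a,b)=\sum\kappa(a',b')u(a',b')/u(a,b)$ and $\pi$ is the probability distribution proportional to $\kappa u$. If $x$ is drawn uniformly from $[0,1]$, then $\pi$ is the law of $(a',b')$ given success.

Start from $(a_n,b_n)=(w,\ell-w)$, and pass from $(a_t,b_t)$ to $(a_{t-1},b_{t-1})$ according to $\pi$. Then

$$\frac{\Pr(F)}{U(F)}=\mathbb E\Big[R_0(a_0,b_0)\prod_{t=1}^nr_t(a_t,b_t)\Big]. \tag{13}$$

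*The factors.* When $x$ is uniform, the number $j$ of true bins is uniform on $\{0,\dots,N\}$. So $r_t$ is a Riemann sum for the density $f(x)=x^a(1-x)^b/u(a,b)$:

$$r_t=\frac{N}{N+1}\,\rho,\qquad\rho=\frac1N\sum_{j=1}^{N-1}f(j/N).$$

With $z=a+b$, we claim that $\rho\ge e^{-3\phi(z/N)}$.

Suppose first that $z\le N$. Write $f=(z+1)B_{z,a}$, where $B_{z,a}=\binom za x^a(1-x)^{z-a}$. Then

$$f''=(z+1)z(z-1)\,(B_{z-2,a-2}-2B_{z-2,a-1}+B_{z-2,a}),$$

where terms with an index out of range vanish and the other $B$'s integrate to $1/(z-1)$. Hence $\int|f''|\le4z(z+1)\le6z^2$. Since $f(0)=f(1)=0$, the error bound for the trapezoid rule gives

$$|\rho-1|\le\frac1{8N^2}\int_0^1|f''|\le\frac34\Big(\frac zN\Big)^2 .$$

The claim follows from $1-\frac34v\ge4^{-v}$ for $v\in[0,1]$.

Now suppose that $z>N$. Round each $x\in(0,1)$ toward $1/2$, to the first multiple $x'$ of $1/N$. For $x\le1/2$,

$$\frac{f(x')}{f(x)}\ge\Big(\frac{1-x'}{1-x}\Big)^b\ge(1+2/N)^{-b}\ge e^{-2z/N},$$

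and the same bound holds for $x>1/2$ by symmetry. Each grid point receives at most two cells of length $1/N$. Integrating gives $2\rho\ge e^{-2z/N}$, which proves the claim.

Put $y=a+b-2$. If $y=0$, then $r_t=1-1/N$ exactly. If $y\ge1$, then $z\le3y$, so $\phi(z/N)\le9\phi(y/N)$. In both cases

$$r_t(a,b)\ge(1-1/N_t)\,e^{-27\phi(y/N_t)}.$$

Since $u\le1/6$, and $y\le4\phi(y/2)$ for integers $y\ge0$, we also have

$$R_0(a,b)\ge\tfrac32\,2^{-y}\ge\tfrac32\,e^{-27\phi(y/N_0)}.$$

Write $y_t=a_t+b_t-2$. Substituting these bounds into eq. (13) and applying Jensen's inequality,

$$\Delta\le27\max_{0<w<\ell}\ \sum_{t=0}^n\mathbb E\,\phi(y_t/N_t). \tag{14}$$

*The chain.* Given success and $j$, the red balls are uniform on $j$ bins and the blue balls are uniform on the other $N-j$. Let $h(p,q)=pq/(p+q)$, with $h(0,0)=0$. Using $1-1/j\ge e^{-1/(j-1)}$ and $1-e^{-v}\le v/(1+v/2)$,

$$\mathbb E[a'-1\mid j]=(j-1)\big(1-(1-1/j)^{a-1}\big)\le h\big(a-1,\,2(j-1)\big).$$

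For $j=1$, both sides vanish. The same bound holds for the blue balls, with $b$ and $N-j$ in place of $a$ and $j$.

The function $h$ is concave and homogeneous, hence superadditive, and it is increasing. So $y'=a'+b'-2$ satisfies $\mathbb E\,y'\le h(y,2N)$. Since also $y'\le\min(y,N)$,

$$\mathbb E\,y'^2\le\min(y,N)\,h(y,2N)\le h(y,5N)^2 .$$

With $v=N/y$, the last step is the elementary inequality $\max(v,1)(v+\frac12)\ge(v+\frac15)^2$.

The map $s\mapsto h(\sqrt s,5N)^2$ is concave, because its derivative $(1+\sqrt s/(5N))^{-3}$ is decreasing. Therefore $\sigma_t=(\mathbb E\,y_t^2)^{1/2}$ obeys

$$\frac1{\sigma_{t-1}}\ge\frac1{\sigma_t}+\frac1{5N_t}.$$

Starting from $\sigma_n=\ell-2$, we find $\sigma_t\le5/T_t$. Bounding $\phi$ by each of its two branches,

$$\mathbb E\,\phi(y_t/N_t)\le\phi(\sigma_t/N_t)\le\phi(5\lambda_t)\le25\,\phi(\lambda_t).$$

Eq. (14) now gives $\Delta\le675\,\Gamma$.

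***Lower bound in eq. (4), and eq. (5).*** Sum the inequality $\Pr(F)\ge\frac32He^{-\Delta}U(F)$ over the truth tables that begin with $1,0$. The left side sums to $H/4$, and $U$ sums to $1/6$. Hence $\Delta\ge0$. The rest of the lower bound follows from eq. (5), which we now prove.

Define

$$\theta_n=\ell-1,\qquad\mu_t=\theta_t/N_t,\qquad\theta_{t-1}=(N_t-1)(1-e^{-\mu_t}).$$

Differentiating the binomial generating function gives

$$\mathbb E\big[X_te^{-\theta_tX_t}\mid X_{t-1}=x\big]=xe^{-\mu_t}\big(1-x(1-e^{-\mu_t})\big)^{N_t-1}\le e^{-\mu_t}\,xe^{-\theta_{t-1}x}. \tag{15}$$

The inequalities $\frac1\mu+\frac12\le\frac1{1-e^{-\mu}}\le\frac1\mu+1$ imply

$$\frac1{\theta_t}+\frac1{2N_t}\le\frac1{\theta_{t-1}}\le4^{1/N_t}\Big(\frac1{\theta_t}+\frac1{N_t}\Big).$$

By induction downward from $t=n$,

$$T_t/2\le1/\theta_t\le4^{T_t}\,T_t. \tag{16}$$

Let $\tau$ be the largest index with $T_\tau\ge1$, or $\tau=0$ if there is none. In either case $T_\tau\le3/2$. Put $S=\sum_{t=\tau+1}^n\mu_t$ and

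$$P(x)=\mathbb E\big[X_n(1-X_n)^{\ell-1}\mid X_\tau=x\big],$$

where we allow the chain to start from any $x\in[0,1]$.

Iterating eq. (15) gives $P(x)\le e^{-S}xe^{-\theta_\tau x}$. By eq. (12), $P(x)=x\sum_{b\ge1}\kappa_b(1-x)^b$ for some coefficients $\kappa_b\ge0$. Dividing by $x$ and letting $x\to0$ shows that $\sum_b\kappa_b\le e^{-S}$. Hence

$$P(x)\le e^{-S}\,x\min\big(1-x,\ e^{-\theta_\tau x}\big). \tag{17}$$

The recursion for $\theta$ can be rewritten as

$$\theta_t^2e^{-\mu_t}=\theta_{t-1}^2(1-1/N_t)^{-2}e^{-\psi(\mu_t)},\qquad\psi(\mu)=2\ln\frac{\sinh(\mu/2)}{\mu/2}.$$

The function $\psi$ is continuous and positive for $\mu>0$. It behaves as $\mu^2/12$ near zero and as $\mu$ at infinity, so $\psi\ge c\phi$. For $t>\tau$ we have $T_t<1$, so eq. (16) gives $\mu_t\ge\lambda_t/4$. Also $\prod_{t=\tau+1}^n(1-1/N_t)^{-2}\le16^{T_\tau}\le64$.

For a function of weight one, $1/U(F)=\ell(\ell+1)\le3\theta_n^2$ and $\Pr(F)=\mathbb E\,P(X_\tau)$. Eq. (17) therefore yields

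$$\frac{\Pr(F)}{U(F)}\le C\exp\Big(-c\sum_{t>\tau}\phi(\lambda_t)\Big)\;\theta_\tau^2\;\mathbb E\big[X_\tau\min(1-X_\tau,\,e^{-\theta_\tau X_\tau})\big].$$

Suppose that $T_0<1$. Then $\tau=0$, $X_0=1/2$ and $H\ge1/4$, and eq. (16) gives $\theta_0\ge\lambda_0/2$. The last two factors are at most $\theta_0^2e^{-\theta_0/2}\le CHe^{-c\phi(\lambda_0)}$, which proves eq. (5).

Suppose instead that $T_0\ge1$. Then $\theta_\tau\le2$ and $\mathbb E[X_\tau(1-X_\tau)]\le\frac14 4^{T_\tau}H\le2H$. For $t\le\tau$ we have $T_t\ge1$ and $1/N_t\le1/2$. Writing $T_{-1}=T_0+\frac12$, the omitted terms of $\Gamma$ satisfy

$$\sum_{t=0}^{\tau}\lambda_t^2\le\frac34\sum_{t=0}^{\tau}\Big(\frac1{T_t}-\frac1{T_{t-1}}\Big)\le1 .$$

This proves eq. (5) in the second case too.

***Eq. (9).*** The widths of the halving machine satisfy

$$2^{t-1}\le k_t\le2^t+t\quad(1\le t\le n+1),\qquad N_{t+1}\le2^{1-t}N_t^2\quad(1\le t\le n).$$

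Let $p_t(j)=(N_t+1)\Pr(N_tX_t=j)$, so that $\Pr(F)/U(F)=p_{n+1}(w)$. Define the shrinking windows

$$I_t=[\epsilon-2^{-t},\ 1-\epsilon+2^{-t}],$$

and let $p_t^-$ and $p_t^+$ be the least and greatest values of $p_t(j)$ with $j/N_t\in I_t$. We consider only $t$ with $2^{-t}\le\epsilon/2$.

Write $N=N_t$ and $M=N_{t+1}$, and fix $i$ with $i/M\in I_{t+1}$. With the density $f=(M+1)B_{M,i}$,

$$p_{t+1}(i)=\frac1{N+1}\sum_{j=0}^Nf(j/N)\,p_t(j).$$

This density is unimodal, and Stirling's formula gives $\max f=O_\epsilon(\sqrt M)$. Its Riemann sum therefore differs from one by at most $2\max f/N=O_\epsilon(2^{-t/2})$.

Points outside $I_t$ are at distance at least $2^{-t-1}$ from $i/M$. Since $M\ge2^{2^t}$, Hoeffding's inequality bounds $f$ at these points by $(M+1)e^{-M4^{-t}/2}=O(2^{-t})$. It follows that

$$\frac1{N+1}\sum_{j/N\in I_t}f(j/N)=1+O_\epsilon(2^{-t/2}).$$

Because $p_t$ averages to one, the terms outside $I_t$ add only $O(2^{-t})$ to $p_{t+1}(i)$. Thus

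$$p_{t+1}^-\ge(1-C_\epsilon2^{-t/2})\,p_t^-,\qquad p_{t+1}^+\le(1+C_\epsilon2^{-t/2})\,p_t^++C2^{-t}.$$

Choose $t_0$, depending only on $\epsilon$, so that $2^{-t_0}\le\epsilon/2$ and $C_\epsilon2^{-t_0/2}\le1/2$. The widths down to layer $t_1=\min(t_0,n+1)$ take only finitely many values as $k$ varies. Every value of $X_{t_1}$ has positive probability, since the chain can stay at $1/2$ until then. So $p_{t_1}$ is bounded above and below by positive constants that depend only on $\epsilon$. The errors for $t\ge t_0$ are summable, and eq. (9) follows.

***Eq. (11).*** By eq. (3), the hypothesis implies that at least half of the weights have $q_w\ge\eta/(\ell+1)$, where $\eta=c\,2^{-s}\le1$. Put $A^2=32\ln(8/\eta)$, so that $A>8$. We claim that

$$1/N_t\le A\sqrt{T_t},\qquad0\le t\le n. \tag{18}$$

If $N_t>\ell/8$, this follows from $T_t\ge1/\ell$. Otherwise, at most $\ell/4$ weights have $w/\ell$ at distance less than $1/(8N_t)$ from a multiple of $1/N_t$. At least a quarter of the weights therefore lie farther away and have $q_w\ge\eta/(\ell+1)$. Since $X_t$ is a multiple of $1/N_t$, eq. (2) gives

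$$\frac\eta4\le2\exp\Big(-\frac1{32N_t^2T_t}\Big),$$

which is eq. (18).

Let $\bar T_t=\min(T_t,1)$. From $T_{t-1}=T_t+1/N_t$ and eq. (18), we get $\bar T_{t-1}\le2A\sqrt{\bar T_t}$, that is,

$$\log_2(4A^2/\bar T_{t-1})\ge\tfrac12\log_2(4A^2/\bar T_t).$$

At the bottom, $\bar T_n=2^{-k}$. At the top, eq. (18) gives $\bar T_0\ge1/(4A^2)$. Hence $\log_2(16A^4)\ge2^{-n}k$. Since $A^2=O(s+2)$, this proves eq. (11).

Finally, we justify the constant-width entry in the last row of Table I. For bounded $s$, the bound $T_0\ge1/(4A^2)$ forces $d\ge c\ell$. Conversely, at $d=\ell$, eq. (4) gives $\Pr(F)\ge c\,U(F)$ for all nonconstant $F$. By Markov's inequality, $\Pr(F)\le U(F)/\delta$ outside a set of $U$-measure $\delta$. Eq. (10) then follows from eq. (3) as before.
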